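\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\title{Reallocation Scheduling by Narrowing Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unit-length jobs, each with a time window, are inserted into and
deleted from a schedule on $m$ machines. Bender, Farach-Colton, Fekete,
Fineman, and Gilbert proved that, given a constant factor of slack,
each request can be served by moving $O(\min\{\log^* n,\log^*\Delta\})$
jobs, at most one of which changes machines. Here $n$ is the number of
jobs and $\Delta$ is the length of the longest window.

We give a short proof of this theorem. We first narrow the windows so
that only $\log^*\Delta$ different lengths remain, and then run the
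na\"{\i}ve greedy scheduler. There is no recursion between schedulers,
no rebuilding, and no deamortization. The narrowing step can also be
applied to its own output. With a larger constant slack, this improves
$\log^*$ to $\log^{**}$, or to any fixed level of the inverse Ackermann
hierarchy.
\end{abstract}

\section{Introduction}

Suppose you run a repair shop. Customers tell you when they can come
in, and you give each one an appointment. To fit in a new customer you
may have to move an old one, who may bump a third, and each move costs
you an apologetic phone call. You might split the work between two
clerks. The first looks only at head counts and gives each customer a
day, or perhaps a week or a season if the customer is very flexible.
The second picks the exact hour, bumping a more flexible customer when
necessary. If the first clerk seldom changes her mind, and hands out
only a few kinds of period, then the second never has many calls to
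make.

This paper shows that such a division of labor gives a simple proof of
the main theorem on reallocation scheduling.

\subsection*{The Problem}

We study the problem posed by Bender et al.~\cite{BFFFG}. Unit-length
jobs are inserted and deleted online, and each must be scheduled inside
its own window on one of $m$ machines. We pay for every job that we
move, and we keep a separate count of \emph{migrations}, which are
moves between machines. Without slack, a typical request may force a
constant fraction of the jobs to move~\cite{BFFFG}. One therefore
assumes that the jobs are \emph{$\gamma$-underallocated}: they would
still fit if each took time $\gamma$. Section~\ref{sec:model} gives the
formal definitions.

\subsection*{Results}

Our main contribution is a new proof of the following theorem, which is
Theorem~1 of~\cite{BFFFG} with explicit constants. For a given request,
$n$ is the number of jobs in the schedule and $\Delta$ is the length of
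their longest window.

\begin{theorem}\label{thm:main}
For every $m$ there is a deterministic $m$-machine scheduler for
unit-length jobs such that, on any $96$-underallocated sequence of
requests, each request
\begin{itemize}
\item has reallocation cost at most
  $3\min\{\log^* n,\log^*\Delta\}+3$, and
\item causes at most one migration.
\end{itemize}
\end{theorem}

The proof has three steps. Section~\ref{sec:machines} reduces the
problem to one machine and to windows that are aligned at powers of
two. Section~\ref{sec:one} contains the other two steps. A greedy
scheduler moves at most one job for each window length in use. And the
windows can be \emph{narrowed} to use only $\log^*\Delta$ lengths,
while changing the windows of at most two other jobs per request.

The key point is that narrowing can be done separately for each range
of window lengths, without looking at the schedule. Jobs with short
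windows can never fill more than a small fraction of a long block of
time, however they are scheduled. So we can offer a \emph{fixed} share
of that block to jobs with longer windows, and let the greedy scheduler
sort out who gets which slot.

The narrowing step depends only on how many window lengths there are,
so it can be repeated. In Section~\ref{sec:more} this yields a stronger
bound. Let $\lambda_0(y)=\lg y$, and let $\lambda_{k+1}(y)$ be the
least number of times $\lambda_k$ must be applied to $y$ to reach a
value at most $1$. These are the usual nondecreasing functions of the
inverse Ackermann hierarchy, with $\lambda_1=\log^*$ and
$\lambda_2=\log^{**}$.

\begin{theorem}\label{thm:more}
For every $m$ and every integer $k\ge1$ there is a deterministic
$m$-machine scheduler for unit-length jobs such that, on any
$(12\cdot 8^k)$-underallocated sequence of requests, each request has
reallocation cost at most $5^k(\lambda_k(\min\{n,\Delta\})+1)+1$ and
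causes at most one migration.
\end{theorem}

\subsection*{Related Work}

The closest work is the original proof~\cite{BFFFG}, and we owe it most
of our ingredients. Aligning the windows, balancing each window's jobs
across the machines, and greedy ``pecking-order'' scheduling all come
from there. So do the grouping of windows into levels, the round-robin
reservations, and the argument that half of a window's blocks honor its
reservations. We prove everything that we use.

The difference lies in what a reservation buys. In~\cite{BFFFG} it buys
a particular slot, taken from an \emph{allowance} of slots that lower
levels do not currently occupy. The levels are therefore coupled.
Moving a job swaps slots in the allowances and reservations of higher
levels, and placing a job shrinks allowances, which cancels
reservations and moves further jobs. The bound in terms of $n$ then
takes another layer: an estimate of $n$ is maintained, windows are
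trimmed to match it, the schedule is rebuilt when it changes, and the
rebuilding is deamortized by interleaving two schedules. Here a
reservation buys only a narrower window, and every block has a fixed
quota. None of the machinery just listed is needed. The bound in terms
of $n$ holds because $n$ jobs cannot fill more than $n$ slots.

Lim, Gilbert, and Lim~\cite{LGL} study small slack. On one machine with
windows of equal length, they achieve
$O(\frac1\varepsilon\log\frac1\varepsilon)$ reallocations when
$\gamma=1+\varepsilon$, and they rule out efficient schedulers for
general windows when $\gamma<4/3$. They also correct the statement of
the alignment lemma of~\cite{BFFFG}, noting that the main theorem is
unaffected. We avoid that lemma by passing only a counting condition
from one step to the next. Finally, they remark that it is unclear
whether the $\log^*$ bound is optimal. Theorem~\ref{thm:more} shows
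that it is not, once $\gamma\ge768$.

Reallocation has also been studied for load balancing~\cite{SSS} and
for memory allocation~\cite{COSR,Jin}. In those problems the items have
different sizes, but no time windows. The device of feeding a
construction back into itself to replace a function $f$ by $f^*$ is
familiar from inverse Ackermann bounds elsewhere; see,
e.g.,~\cite{SeidelSharir}.

\section{Scheduling Model}\label{sec:model}

A \defn{slot} is a time interval $[t,t+1)$ with $t$ an integer. A job
has a \defn{window} $W=[a,d)$ with integers $a<d$, and its \defn{span}
is $|W|=d-a$. A \defn{request} inserts or deletes one job. After each
request, the scheduler must give every active job a machine and a slot
inside its window, with no two jobs sharing both.

The \defn{reallocation cost} of a request is the number of jobs whose
machine or slot changes. A change of machine is a \defn{migration}. In
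our bounds, $n$ is the number of jobs that are active both before and
after the request, and $\Delta$ is their largest span, or $0$ if there
are none. Including the inserted or deleted job would only weaken the
bounds.

A sequence of requests is \defn{$\gamma$-underallocated} if, after each
request, the active jobs could be scheduled inside their windows on the
$m$ machines even if each had length $\gamma$.

\subsection*{Aligned Windows and Density}

A window is \defn{aligned} if its span is a power of two that divides
its starting time. We repeatedly use the fact that \emph{if two aligned
windows meet, and the first is no longer than the second, then the
first lies inside the second}.

A set of jobs with aligned windows has \defn{density at most $\delta$}
if every aligned window $W$ contains the windows of at most $\delta|W|$
of the jobs. Let $S$ be a set of powers of two. A
\defn{$(\delta,S)$-sequence} is a sequence of requests for one machine
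in which all windows are aligned, all spans belong to $S$, and the
active jobs always have density at most $\delta$.

For Theorem~\ref{thm:main}, the reader may take $\delta=1/8$ and
$S=\{32,64,128,\ldots\}$ until the last step. We keep the parameters
general for use in Section~\ref{sec:more}.

\section{Reducing to Aligned Jobs on One Machine}\label{sec:machines}

The \defn{core} of a job is a longest aligned window inside its window,
with ties broken to the left. Each machine runs its own scheduler,
which treats cores as windows. For each core, we keep the numbers of
jobs with that core on any two machines within one of each other, as
follows.

A new job goes to a machine having the fewest jobs with its core. To
delete a job $j$, find a machine $M$ having the most jobs with $j$'s
core, preferring $j$'s own machine. If $j$ is on $M$, delete it there.
Otherwise, delete from $M$ some job $j'$ with the same core, and let
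$j'$ take the place of $j$. To the scheduler of $j$'s machine this is
only a change of name. Thus each request causes one request on one
machine, and at most one migration.

\begin{lemma}\label{lem:machines}
Let $\delta\le1$ be a power of $1/2$, and let $S$ be the set of powers
of two that are at least $4/\delta$. If the original sequence is
$(12/\delta)$-underallocated, then every machine receives a
$(\delta,S)$-sequence.
\end{lemma}

\begin{proof}
Every window has span at least $12/\delta$, so it contains an aligned
window of span $4/\delta$. Hence the spans of the cores belong to $S$.

Fix an aligned window $W$, and let $P\supset W$ be the aligned window
of span $2|W|$. If a job's core lies inside $W$, then its window meets
$P$ and contains no aligned window of span $2|W|$. Its window therefore
lies in the union of $P$ and the two neighboring aligned windows of the
same span. This union has span $6|W|$, so it can hold at most
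$6m|W|/(12/\delta)=\delta m|W|/2$ jobs of length $12/\delta$.

A machine has at most $n_V/m+1$ of the $n_V$ jobs with core $V$. The
number of possible cores $V\subseteq W$ is at most
$(1+\frac12+\frac14+\cdots)\,\delta|W|/4=\delta|W|/2$. Summing over
these cores, the machine has at most
$\delta|W|/2+\delta|W|/2=\delta|W|$ jobs with cores inside~$W$.
\end{proof}

\section{Scheduling Aligned Jobs on One Machine}\label{sec:one}

We first show that a greedy scheduler is cheap when few spans are in
use. We then show how to arrange that few spans are in use.

\subsection*{Pecking Order Costs One Move per Span}

\begin{lemma}\label{lem:greedy}
Any $(1,S)$-sequence can be scheduled so that a deletion moves no job,
and an insertion moves at most
$|\{s\in S: s\le\min\{n,\Delta\}\}|$ other jobs.
\end{lemma}

\begin{proof}
To place a job $j$ with window $W$, use an empty slot of $W$ if there
is one. Otherwise, $j$ and the occupants of $W$ number $|W|+1$, so they
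cannot all have windows inside $W$. Some occupant $j'$ therefore has a
window that strictly contains $W$. Give its slot to $j$, and place $j'$
in the same way.

The windows $W$ in which a displacement occurs have strictly increasing
spans. Each of them is full, so $|W|\le n$. Each is shorter than the
window of the displaced job, so $|W|\le\Delta$.
\end{proof}

\subsection*{Narrowing Changes Two Windows per Request}

Let $\delta\le1$ be a power of $1/2$, and let $S$ be an infinite set of
powers of two, each at least $4/\delta$. Given a $(\delta,S)$-sequence,
we assign to each job a \emph{block} inside its window. Nothing in this
subsection refers to the slots that the jobs occupy.

\subsubsection*{Levels and Blocks}

Define thresholds $L_1<L_2<\cdots$ by
\begin{equation}\label{eq:levels}
L_1=2/\delta,\qquad
L_{\ell+1}=\text{the $(\delta L_\ell)$th smallest member of $S$
  greater than $L_\ell$},
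\end{equation}
and let $S'=\{L_1,L_2,\ldots\}$. An aligned window with span in $S$ is
at \defn{level $\ell$} if its span lies in $(L_\ell,L_{\ell+1}]$, and a
job has the level of its window. Thus level $\ell$ has exactly
$\delta L_\ell$ different spans. A level-$\ell$ window is divided into
aligned \defn{blocks} of span $L_\ell$.

\subsubsection*{Reservations}

Suppose that a level-$\ell$ window $W$ has $p$ blocks, numbered
$0,\ldots,p-1$, and that $x\ge0$ active jobs have window exactly $W$.
Then $W$ has $p+2x$ \defn{reservations}, numbered $1,\ldots,p+2x$, and
reservation $r$ is for block $r\bmod p$.

A block of span $L_\ell$ receives reservations from the $\delta L_\ell$
level-$\ell$ windows that contain it. It sorts them by the span of the
window, shortest first, and breaks ties by number. It \defn{confirms}
the first $6\delta L_\ell$ of them, or all of them if there are fewer.
Reservations need not be stored, since their status is determined by
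the job counts.

\begin{lemma}\label{lem:enough}
If $x$ active jobs have window $W$, then $W$ has at least $x$ confirmed
reservations.
\end{lemma}

\begin{proof}
Let $W$ be at level $\ell$, write $L=L_\ell$, and let $p=|W|/L$. We
count the reservations of all level-$\ell$ windows inside $W$,
including $W$ itself. They have one reservation per block for each of
at most $\delta L$ spans, and two for each of at most
$\delta|W|=\delta Lp$ jobs. The total is at most $3\delta Lp$.

A block that fails to confirm a reservation of $W$ has confirmed
$6\delta L$ reservations of level-$\ell$ windows no longer than $W$.
Those windows meet $W$, so they lie inside it. Hence there are at most
$p/2$ such blocks. Each of the other blocks of $W$, of which there are
at least $p/2$, confirms at least
$\lfloor(p+2x)/p\rfloor\ge 2x/p$ reservations of $W$.
\end{proof}

\subsubsection*{The Narrowed Sequence}

Each job holds a confirmed reservation of its own window, with no two
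jobs holding the same one. The job's \defn{narrowed window} is the
block of that reservation. After a request, a job keeps its reservation
if it is still confirmed. Every job without a confirmed reservation
takes an unused one, which exists by Lemma~\ref{lem:enough}.

We report these changes as requests on the narrowed windows, in the
following order. Delete the departing job, if any. Delete the jobs that
lost their reservations, and then reinsert them with their new blocks.
Finally, insert the arriving job, if any.

\begin{lemma}\label{lem:narrow}
On each request, at most two jobs other than the inserted or deleted
one lose their reservations. The reported requests form a
$(7\delta,S')$-sequence.
\end{lemma}

\begin{proof}
An insertion adds two reservations, each of which pushes at most one
other out of the confirmed part of its block's list. A deletion removes
two reservations, and all other confirmed reservations stay confirmed.
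This proves the first claim.

For the second, we bound the number of narrowed windows inside an
aligned window $X$. There are none if $|X|<L_1$, so suppose that
$L_\ell\le|X|<L_{\ell+1}$.
\begin{itemize}
\item Jobs above level $\ell$ contribute nothing, since their blocks
  are longer than $X$.
\item Jobs at level $\ell$ contribute at most $6\delta L_\ell$ for each
  of the $|X|/L_\ell$ blocks in $X$, for a total of at most
  $6\delta|X|$.
\item Jobs below level $\ell$ contribute at most $\delta|X|$ \emph{in
  all}. Indeed, if such a job has its block in $X$, then its window
  before narrowing meets $X$ and has span at most $L_\ell\le|X|$. So
  that window lies inside $X$, and the density bound of the input
  applies.
\end{itemize}
The narrowed windows thus have density at most $7\delta$ before and
after each input request. Since deletions are reported before
insertions, every intermediate set of narrowed windows is a subset of
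the old set or of the new one.
\end{proof}

\subsection*{Putting the Steps Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=1/8$ and $S=\{32,64,128,\ldots\}$. Distribute the jobs as
in Section~\ref{sec:machines}. On each machine, narrow the cores and
pass the result to the greedy scheduler. By Lemmas~\ref{lem:machines}
and~\ref{lem:narrow}, that scheduler receives a $(7/8,S')$-sequence, so
Lemma~\ref{lem:greedy} applies. Each job gets a slot in its block,
which lies in its core, which lies in its window.

Here~\eqref{eq:levels} reads $L_1=16$ and
$L_{\ell+1}=L_\ell\,2^{L_\ell/8}$. The numbers $a_\ell=L_\ell/8$
satisfy $a_1=2$ and $a_{\ell+1}\ge2^{a_\ell}$, so
$\log^*L_\ell\ge\ell$. Hence, for $N=\min\{n,\Delta\}$, at most
$\log^*N$ members of $S'$ are at most $N$.

A request migrates at most one job, takes reservations away from at
most two, and causes at most three greedy insertions. Because the
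departing job leaves first and the arriving job enters last, each of
these insertions finds at most $n$ jobs present, with spans at most
$\Delta$. So each moves at most $\log^*N$ other jobs, all on the same
machine. The total cost is at most $3+3\log^*N$.
\end{proof}

\section{What Does More Underallocation Buy?}\label{sec:more}

The output of Lemma~\ref{lem:narrow} has the same form as its input,
with higher density and fewer spans. If we start with more slack, we
can narrow several times.

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Let $\delta_j=8^{j-k}$ for $0\le j\le k$, and let $S_0$ be the set of
powers of two that are at least $4/\delta_0$. By
Lemma~\ref{lem:machines}, each machine receives a
$(\delta_0,S_0)$-sequence. For $j=0,\ldots,k-1$, narrow the
$(\delta_j,S_j)$-sequence and let $S_{j+1}$ be the resulting set of
thresholds. The output is a $(\delta_{j+1},S_{j+1})$-sequence, because
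$7\delta_j\le\delta_{j+1}$. Also
$\min S_{j+1}=2/\delta_j\ge4/\delta_{j+1}$, as the next round requires.
We pass the final $(1,S_k)$-sequence to the greedy scheduler.

We claim that, for all $y\ge1$,
\begin{equation}\label{eq:count}
|\{s\in S_j:\delta_j s\le y\}|\le\lambda_j(y).
\end{equation}
For $j=0$ the values $\delta_0s$ are $4,8,16,\ldots$, and the claim is
clear. Assume it for $j$. Write $S_{j+1}=\{L_1<L_2<\cdots\}$ and
$a_\ell=\delta_jL_\ell\ge2$. By~\eqref{eq:levels}, at least $a_\ell$
members of $S_j$ are at most $L_{\ell+1}$, so
$a_\ell\le\lambda_j(a_{\ell+1})$. Now suppose that
$\delta_{j+1}L_\ell\le y$, and hence $a_\ell\le y$. By monotonicity,
for each $0\le i<\ell$, applying $\lambda_j$ to $y$ a total of $i$
times leaves a value at least $a_{\ell-i}\ge2$. Thus
$\ell\le\lambda_{j+1}(y)$, which proves the claim for $j+1$.

Each round turns one request into at most five, so the greedy scheduler
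receives at most $5^k$ requests for each original one. Every round
reports the departing job first and the arriving job last. So, as
before, each greedy insertion finds at most $n$ jobs present, with
spans at most $\Delta$. By Lemma~\ref{lem:greedy}
and~\eqref{eq:count} with $\delta_k=1$, it places one job and moves at
most $\lambda_k(\min\{n,\Delta\})$ others. Adding the one possible
migration gives the stated bound.
\end{proof}

\section{Conclusions and Open Problems}

Choosing a job's block separately from its slot reduces the $\log^*$
theorem to a counting argument and a greedy rule. It also shows that
$\log^*$ is not the true cost of the problem when the slack is a large
enough constant.

Is constant worst-case cost possible for some constant $\gamma$? Lim,
Gilbert, and Lim~\cite{LGL} conjecture that one reallocation per
insertion suffices for aligned, $2$-underallocated instances on one
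machine. Theorem~\ref{thm:more} does not settle this, since each round
of narrowing loses a constant factor in both slack and cost.

As an intermediate step, is there a single constant $\gamma$ for which
the cost is $O(\lambda_k(n))$ for every $k$ at once? And how far can
the constant $96$ in Theorem~\ref{thm:main} be lowered?

\end{document}
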